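# Slow Thermalization in the Thermodynamic Limit of a Disordered Floquet Circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local disorder can delay the thermalization of a driven many-body system, but finite experiments cannot show how much of this delay survives on large lattices. Here we prove size-independent bounds for the disordered Heisenberg Floquet circuit whose crossover from slow to fast thermalization was recently measured on up to 100 qubits. At weak coupling $J$, the mean collision entropy per qubit of every patch stays small for $\exp[c\ln^2(1/J)]$ cycles from any initial bit string, including the Néel state. From a random bit string it stays small for $\exp[c\ln^3(1/J)]$ cycles. These bounds hold in every dimension and also in continuous time. In two dimensions they raise the power of the logarithm in the longest proven time scale from $3/2$ to $3$. They imply that the crossover coupling cannot drift to zero as any power of the system size at the depths used experimentally.

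---

A periodically driven system of interacting qubits generically heats until every small region looks maximally mixed [1]. Strong disorder opposes this process by detuning the transitions that would erase the initial state [2]. In two dimensions, rare thermal regions are expected to win eventually [3], so the central question is how long local memory lasts.

Alam *et al.* [4] studied this question in a Heisenberg Floquet circuit on up to $10\times10$ superconducting qubits. From the entropies of small patches they located a coupling $J^\star$ separating slow from fast thermalization. They left open whether $J^\star$ persists or drifts to weaker coupling as the lattice grows. Subsequent classical simulations of the experiment [5] are also restricted to small lattices and a few cycles.

Rigorous results are most developed for chains. There, quasi-conserved spins were constructed up to times $\exp[c\ln^{2-\epsilon}(1/J)]$ [6], and stronger one-dimensional results extend to recently announced proofs of localization [7–9]. In dimension $d\ge2$, the longest proven time scale we know of is due to McDonough, Lemm and Lucas [10]. It is $\exp[c\ln^{1+1/d}(1/J)]$, for Hamiltonians with random fields. References [6,10] require processes to be nonresonant in *every* local configuration, which limits the order of perturbation theory they can reach.

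We go past this limit by allowing resonances that depend on the configuration. We show that they split the bit strings into small clusters, and we use the clusters to build a local, almost conserved projector.

***The Heisenberg Floquet system.*** Qubits occupy the lattice $\Lambda=\{1,\dots,L\}^d$, with $L\ge2$. One cycle $U_F$ applies the gate

$$U_{x,y}=e^{iJ(X_xX_y+Y_xY_y+Z_xZ_y)}\,e^{i(h_xZ_x+h_yZ_y)}\tag{1}$$

once to each bond, in $2d$ brickwork layers. The fields are uniform in $[-\pi/2,\pi/2]$, independent at every gate, and repeated in each cycle. The case $d=2$ is the circuit of Ref. [4].

We start from a $Z$-basis state $|\sigma\rangle$ and apply $n_F$ cycles. Let $p_x$ be the probability that a measurement of qubit $x$ then disagrees with $\sigma_x$. For a patch $A$ with reduced state $\rho_A$, the Rényi-2 and collision entropies are

$$S_2[A]=-\log_2\operatorname{Tr}\rho_A^2,\qquad S_{2,Z}[A]=-\log_2\sum_\tau\langle\tau|\rho_A|\tau\rangle^2 .$$

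We write $\ell=\ln(1/J)$. The symbol $\mathbb E$ averages over the fields, and also over $\sigma$ when it is random.

### Bounds at every system size

**Theorem.** *There are constants $c,J_0>0$, depending only on $d$, with the following property. For $0<J\le J_0$, every $L$, every site $x$ and every patch $A\subseteq\Lambda$,*

$$\mathbb E\,p_x\le J^{1/20},\qquad \mathbb E\,S_2[A]\le\mathbb E\,S_{2,Z}[A]\le |A|\,J^{1/25}\tag{2}$$

*in each of these cases:*

*(a) $\sigma$ is any fixed bit string, and $n_F\le e^{c\ell^2}$.*

*(b) $\sigma$ is uniformly random in any fixed magnetization sector, independently of the fields, and $n_F\le e^{c\ell^3}$.*

*(c) $\sigma$ is any fixed bit string, $L^d\le J^{-1/50}$, and $n_F\le e^{c\ell^3}$.*

Case (b) is the main result. Case (a) sharpens the method of Refs. [6,10] and adapts it to circuits. The theorem also holds for the random-field Heisenberg Hamiltonian (Supplementary Material), so the time scales can be compared directly.

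| Result | Dimension | Initial states | Logarithm of time scale |
|---|---|---|---|
| Ref. [6] | $d=1$ | all | $\ell^{2-\epsilon}$ |
| Ref. [10] | any $d$ | all | $\ell^{1+1/d}$ |
| Theorem (a) | any $d$ | all bit strings | $\ell^{2}$ |
| Theorem (b) | any $d$ | random bit string | $\ell^{3}$ |

The estimate behind (a) holds in operator norm, so it bounds the change of $\langle Z_x\rangle$ in arbitrary states. Reference [10] also bounds propagation velocities, which we do not address.

***Drift of the crossover.*** Take $d=2$, $L\ge3$ and $n_F\ge2$. Adapting the criterion of Ref. [4], let $J^\star$ be the infimum of the couplings at which $\mathbb E\,S_{2,Z}[A]$ is within $0.1$ bit of its Haar value at half filling.

**Corollary.** *There is a constant $C$, depending only on $|A|$, such that for every $L$,*

$$J^\star\ge\begin{cases}\exp[-C(\ln n_F)^{1/2}]&\text{for the Néel state,}\\[2pt] \exp[-C(\ln n_F)^{1/3}]&\text{for a random half-filled bit string.}\end{cases}\tag{3}$$

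The experiment uses $n_F\approx L/2$. For this choice, or any depth polynomial in $L$, Eq. (3) excludes $J^\star\sim L^{-\alpha}$ for every $\alpha>0$. The second line then has the form $\exp[-C\ln^{1/3}L]$ predicted by avalanche theory for the critical coupling in two dimensions [11]. That prediction concerns infinite times, so the agreement does not show that our bound is sharp.

### Resonances that depend on the state

***Two rotations.*** At order $m$ in $J$, there are $e^{O(m)}$ ways to flip bits near a given site. Up to order $m\sim\ell$, the random fields detune all of them with high probability. A first rotation removes these processes and gives (a).

At higher orders some detunings are smaller than the interaction shifts, so whether a process is resonant depends on the surrounding bits. A second rotation removes each process, up to order $m\sim\ell^2$, in just those configurations where it is detuned by at least $e^{-\Theta(\ell^2)}$. Up to an error $e^{-\Theta(\ell^3)}$, the remaining dynamics moves within clusters of mutually resonant bit strings.

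***Small clusters.*** One resonant flip can enable another, so the clusters could percolate. We control them through their dimension as subsets of Euclidean space. A cluster of dimension $k$ contains at most $2^k$ strings, but it imposes $k$ linearly independent conditions on the fields. Dimension $k\sim\ell$ therefore has probability at most $e^{-\Theta(\ell^3)}$.

In a smaller cluster, a thick shell of frozen bits surrounds the site of interest and shields it from the rest of the lattice. The uniform mixture over a sector is stationary, so the exceptional strings remain rare at all times. This gives (b).

The idea that state-dependent resonances fail to percolate comes from Huveneers and from De Roeck and Huveneers [12], who used it at arbitrary fixed order in oscillator and boson models. Basko obtained a cubic-logarithmic scale nonrigorously for classical chains [13]. The new ingredients here are the two-step construction and the dimension bound, which let the order grow as $\ell^2$.

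### Open questions and outlook

The theorem limits the drift of $J^\star$, but does not decide whether $J^\star$ tends to zero. That would require either a proof of thermalization or a proof of localization. Our constants are not optimized, and $J_0$ lies far below the couplings measured in Ref. [4]. For the Néel state we reach $e^{c\ell^3}$ cycles only on the lattices of case (c), because the proof for larger lattices uses stationarity. Removing this restriction is a natural next step.

## Methods

We now prove the theorem and its corollary. All estimates are for $J$ below a threshold depending only on $d$, and distances are lattice distances. We fix

$$\kappa=36d^2,\qquad n_1=\Big\lfloor\frac{\ell}{50\ln\kappa}\Big\rfloor,\qquad n_2=\Big\lfloor\frac{n_1\ell}{240\ln\kappa}\Big\rfloor,$$

$$r_1=J^{1/4},\quad\delta_1=J^{1/10},\qquad r_2=J^{1/2},\quad\delta_2=J^{n_1/10},\qquad\eta=J^{n_2/2}.$$

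Thus $n_1=\Theta(\ell)$, $n_2=\Theta(\ell^2)$, $\delta_2=e^{-\Theta(\ell^2)}$ and $\eta=e^{-\Theta(\ell^3)}$.

### A. One random phase per qubit

Let $b_x=(1-Z_x)/2$. Use $XX+YY+ZZ=2\,\mathrm{SWAP}-1$ and commute all field rotations to the right. Up to a global phase,

$$U_F=\Big(\prod_e e^{2iJs_e}\Big)e^{iD_0},\qquad D_0=\sum_x\theta_xb_x,\tag{4}$$

where $s_e$ is the swap on bond $e$, conjugated by single-qubit $Z$ rotations.

The earliest rotation on a qubit never passes through an exchange gate on that qubit. We condition on all the other fields. The $s_e$ are then fixed, while the $\theta_x$ are independent and uniform modulo $2\pi$. All bounds below are uniform in this conditioning.

Until Sec. F we work in a region $B\subseteq\Lambda$ with $N=|B|\le J^{-1/50}$ sites. The operator $U_B$ is Eq. (4) restricted to the sites and bonds of $B$.

### B. Removing nonresonant matrix elements

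***Norms.*** Let $\|O\|_*$ be the largest absolute row or column sum of $O$ in the $Z$ basis. This norm is submultiplicative, dominates the operator norm $\|O\|$, and is monotone in the moduli of the entries. Also $\|s_e\|_*=1$.

Power series $O(z)=\sum_mO_mz^m$ form a Banach algebra under $\|O\|_r=\sum_m\|O_m\|_*r^m$. We denote truncations by $O_{\le m}$. If $O$ has no terms below order $m$, then

$$\|O(r')\|_*\le\|O\|_{r'}\le(r'/r)^m\|O\|_r\qquad(0<r'\le r).\tag{5}$$

Define $F(O_1,O_2,O_3)=\log(e^{O_1}e^{O_2}e^{O_3})-O_1-O_2-O_3$. By the Baker–Campbell–Hausdorff formula, $F$ is a series of nested commutators. Its expansion in monomials is majorized by $g(u)=-\ln(2-e^u)-u$, and $g'(u)\le3u$ for $u\le1/10$. On the convex set $\sum_i\|O_i\|_r\le u\le1/10$ we therefore have

$$\|F\|_r\le2u^2,\qquad\|F(O_1,O_2,O_3)-F(O_1',O_2',O_3')\|_r\le3u\sum_i\|O_i-O_i'\|_r.\tag{6}$$

***The rotation.*** Given a real diagonal matrix $D$ and $0<\delta\le1$, set

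$$\lambda_{\sigma\tau}=1-e^{i[D(\sigma)-D(\tau)]}.$$

Call the entry $(\sigma,\tau)$ *resonant* if $|\lambda_{\sigma\tau}|<\delta$. The map $P$ deletes the resonant entries of a matrix. The map $\Gamma$ deletes them and divides the others by $\lambda_{\sigma\tau}$. Then

$$e^{iD}(\Gamma O)e^{-iD}=(\Gamma-P)O,\tag{7}$$

so both $\Gamma$ and $\Gamma-P$ have norm at most $1/\delta$. The next lemma is a Floquet form of the Schrieffer–Wolff transformation [14].

**Lemma 1.** *Let $K(z)$ have no constant term, and let $\|K\|_r\le a\le\delta^2/60$. The equation*

$$T=K+F\big(-\Gamma T,\;K,\;(\Gamma-P)T\big)\tag{8}$$

*has a solution with no constant term and $\|T\|_r\le2a$. The series $G=\Gamma T$ and $K^{\rm res}=(1-P)T$ satisfy*

$$e^{-G}e^Ke^{iD}e^G=e^{K^{\rm res}}e^{iD},\qquad\|G\|_r\le\tfrac1{30},\qquad\|K^{\rm res}\|_r\le2a.$$

*Suppose also that $K_m\in\mathcal L_m$, where the real-linear spaces $\mathcal L_m$ are invariant under $P$ and $\Gamma$ and obey $[\mathcal L_m,\mathcal L_{m'}]\subseteq\mathcal L_{m+m'}$. Then $T_m$, $G_m$ and $K^{\rm res}_m$ lie in $\mathcal L_m$.*

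*Proof.* On the ball $\|T\|_r\le2a$, Eq. (6) applies with $u=5a/\delta\le1/12$. The right side of Eq. (8) has norm at most $a+50a^2/\delta^2\le2a$. Its Lipschitz constant is at most $6u/\delta\le1/2$. Iteration from $T=0$ therefore converges to a solution, and $\|G\|_r\le2a/\delta\le1/30$.

By Eqs. (7) and (8),

$$e^{-G}e^Ke^{iD}e^G=e^{-\Gamma T}e^Ke^{(\Gamma-P)T}e^{iD}=e^{T-PT}e^{iD}.$$

Finally, Eq. (8) expresses $T_m-K_m$ through commutators of lower-order coefficients, so the last claim follows by induction. ∎

The last claim applies in particular to anti-Hermitian matrices that conserve magnetization. Both rotations below are therefore unitary at $z=J$ and conserve magnetization.

### C. The first rotation

Let $K^{(0)}(z)=\log\prod_{e\subseteq B}e^{2izs_e}$, so that $U_B=e^{K^{(0)}(J)}e^{iD_0}$. There are at most $dN$ bonds, so

$$\|K^{(0)}\|_{r_1}\le-\ln(2-e^{2dNr_1})\le a_1:=3dNr_1\le\delta_1^2/60 .$$

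Apply Lemma 1 with $(D_0,\delta_1,r_1,a_1)$, and call the results $G^{(1)}$ and $K^{(1)}$.

Let $\mathcal L_m$ be the span of operators supported on connected sets of at most $m+1$ sites. These spaces obey the commutator condition and contain $K^{(0)}_m$. They are invariant under $P$ and $\Gamma$, because here $\lambda_{\sigma\tau}$ depends only on $\sigma-\tau$. Hence $G^{(1)}_m,K^{(1)}_m\in\mathcal L_m$.

***Counting flips.*** A *flip* is a vector $v\in\{0,\pm1\}^B$. A connected set of at most $m+1$ sites is covered by a $2m$-step lattice walk that starts in $B$ and visits at most $m+1$ sites. The number of flips supported inside such sets is thus at most

$$N(2d)^{2m}3^{m+1}\le N\kappa^m.\tag{9}$$

Let $\mathcal V_1$ be the set of nonzero flips of this kind for $m=n_1$, so that $|\mathcal V_1|\le J^{-1/25}$. Let $\Omega$ be the event that $|1-e^{i\theta\cdot v}|\ge\delta_1$ for all $v\in\mathcal V_1$. Each $\theta\cdot v$ is uniform modulo $2\pi$, which gives

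$$\Pr(\Omega^c)\le\tfrac12\delta_1|\mathcal V_1|\le\tfrac12J^{3/50}.\tag{10}$$

From now on we work on $\Omega$.

***Interaction shifts.*** On $\Omega$, the coefficients $K^{(1)}_m$ with $m\le n_1$ are diagonal. Define

$$i\Phi=K^{(1)}_{\le n_1}(J),\qquad D_1=D_0+\Phi,\qquad\tilde K(z)=\log\Big(e^{K^{(1)}(z)}e^{-K^{(1)}_{\le n_1}(z)}\Big).$$

Then

$$e^{-G^{(1)}(J)}\,U_B\,e^{G^{(1)}(J)}=e^{\tilde K(J)}e^{iD_1}.$$

The operator $D_1$ is a sum of diagonal terms of diameter at most $n_1$. The coefficients $\tilde K_m$ lie in $\mathcal L_m$ and vanish for $m\le n_1$. Equation (6) gives $\|\tilde K\|_{r_1}\le1$, and Eq. (5) then gives

$$\|\tilde K\|_{r_2}\le a_2:=J^{n_1/4}\le\delta_2^2/60.\tag{11}$$

**Lemma 2.** *For $\theta,\theta'\in\Omega$ and every bit string $\tau$,*

$$|\Phi_\theta(\tau)-\Phi_{\theta'}(\tau)|\le J^{1/2}\|\theta-\theta'\|_\infty .$$

*Proof.* Put $\epsilon=\|\theta-\theta'\|_\infty$, and use primes for quantities at $\theta'$. On $\mathcal L_m$ with $m\le n_1$, both $P$ and $P'$ take the off-diagonal part, and $\Gamma-\Gamma'$ has norm at most $(n_1+1)\epsilon/\delta_1^2$.

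Truncate Eq. (8) at order $n_1$ and subtract its two versions. By Eq. (6) with $u=5a_1/\delta_1$, the difference $\Delta=\|T_{\le n_1}-T'_{\le n_1}\|_{r_1}$ satisfies

$$\Delta\le6u\Big(\frac{\Delta}{\delta_1}+\frac{2a_1(n_1+1)\epsilon}{\delta_1^2}\Big)\le\frac\Delta2+\frac{\delta_1}{60}(n_1+1)\epsilon .$$

Hence $\Delta\le(n_1+1)\epsilon$. Since $i\Phi$ is the diagonal part of $T_{\le n_1}(J)$, Eq. (5) bounds its change by $J^{3/4}(n_1+1)\epsilon\le J^{1/2}\epsilon$. ∎

### D. The second rotation

By Eq. (11), Lemma 1 applies to $\tilde K$ with $(D_1,\delta_2,r_2,a_2)$. Here $D_1$ is held fixed and does not depend on $z$. Call the results $G^{(2)}$ and $K^{(2)}$.

***Locality.*** A *core of order $m$* is a set $\Sigma\subseteq B$ with two properties:

1. It is a union of connected sets $\Sigma_i$ with $|\Sigma_i|\le m_i+1$, where each $m_i>n_1$ and $\sum_im_i=m$.
2. Its diameter is at most $3m-2n_1$.

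Let $\mathcal L'_m$ be the span of operators that change bits only in some core of order $m$ and are supported within distance $n_1$ of that core. Then $\tilde K_m\in\mathcal L'_m$.

If $\sigma$ and $\tau$ differ only in $\Sigma$, then $D_1(\sigma)-D_1(\tau)$ depends only on bits within distance $n_1$ of $\Sigma$. So $P$ and $\Gamma$ preserve $\mathcal L'_m$.

Two spanning operators commute unless their cores are within distance $2n_1$. In that case the union of the cores has diameter at most

$$(3m-2n_1)+(3m'-2n_1)+2n_1=3(m+m')-2n_1,$$

so it is a core of order $m+m'$. Lemma 1 thus gives $G^{(2)}_m,K^{(2)}_m\in\mathcal L'_m$. In particular, both are sums of terms of diameter at most $3m$.

***Counting flips.*** Let $\mathcal V_2$ be the set of nonzero flips supported inside a core of order at most $n_2$. It does not depend on the fields, and its elements have supports of diameter at most $w:=3n_2$.

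There are at most $2^m$ ways to write $m=\sum_im_i$. Since $N\le\kappa^{n_1+1}\le\kappa^{m_i}$, Eq. (9) allows at most $\kappa^{2m_i}$ flips for the $i$th part. Therefore

$$|\mathcal V_2|\le\sum_{m\le n_2}(2\kappa^2)^m\le\kappa^{3n_2}\le\delta_2^{-1/8}.\tag{12}$$

***Effective dynamics.*** Set

$$W=e^{G^{(1)}(J)}e^{G^{(2)}(J)},\qquad U'=W^\dagger U_BW=e^{K^{(2)}(J)}e^{iD_1},\qquad\hat U=e^{K^{(2)}_{\le n_2}(J)}e^{iD_1}.$$

Anti-Hermitian matrices satisfy $\|e^O-e^{O'}\|\le\|O-O'\|$. Together with Eq. (5), this gives

$$\|W-1\|\le J^{1/2},\qquad\|U'-e^{iD_1}\|\le J^{n_1/2},\qquad\|U'-\hat U\|\le\eta.\tag{13}$$

Join two bit strings $\sigma,\tau$ by an edge if

$$\tau-\sigma\in\mathcal V_2\qquad\text{and}\qquad\big|1-e^{i[D_1(\tau)-D_1(\sigma)]}\big|<\delta_2.\tag{14}$$

The *cluster* $\mathcal C(\sigma)$ is the connected component of $\sigma$ in this graph. Every nonzero off-diagonal entry of $K^{(2)}_{\le n_2}$ lies on an edge, so $\hat U$ is block diagonal with respect to the clusters.

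### E. Dimension of a resonant cluster

Let $\dim\mathcal C(\sigma)$ be the dimension of the affine hull of the cluster in $\mathbb R^B$.

**Lemma 3.** *For every fixed $\sigma$ and every integer $1\le k\le\ell$,*

$$\Pr\big(\Omega\text{ and }\dim\mathcal C(\sigma)\ge k\big)\le\delta_2^{k/4}.$$

*Proof.* We list the possible witnesses of this event and bound the probability of each.

*Witnesses.* A *witness* is a sequence of pairs of bit strings $(\tau_i,\tau_i+v_i)$, $i=1,\dots,k$, such that the $v_i\in\mathcal V_2$ are linearly independent and

$$\tau_i\in\sigma+\operatorname{span}(v_1,\dots,v_{i-1}).$$

If $\dim\mathcal C(\sigma)\ge k$, some witness consists entirely of edges. Indeed, at step $i$ the cluster is not contained in the displayed affine space, so some edge of the cluster leaves that space.

An affine space of dimension $j$ contains at most $2^j$ bit strings, because $j$ suitable coordinates determine its points [15]. There are therefore at most $(2^k|\mathcal V_2|)^k$ witnesses. This list does not depend on $\theta$.

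*A well-conditioned submatrix.* Fix a witness. Linear independence alone is not enough, since $\Phi$ perturbs the resonance conditions. We select a robust subset of the conditions by maximizing a determinant, as in Ref. [16].

Let $\mu_j$ be the largest modulus of a $j\times j$ minor of the matrix with rows $v_i$, and put $\mu_0=1$. The matrix has integer entries and rank $k$, so $\mu_j\ge1$ for $j\le k$. With $h=\lfloor k/2\rfloor$, Hadamard's inequality gives

$$\prod_{j=h+1}^k\frac{\mu_{j-1}}{\mu_j}=\frac{\mu_h}{\mu_k}\le k^{h/2}\le k^{(k-h)/2}.$$

So $\mu_{j-1}/\mu_j\le\sqrt k$ for some $j>k/2$. Choose a $j\times j$ submatrix $M$ with $|\det M|=\mu_j$. By Cramer's rule, the entries of $M^{-1}$ have modulus at most $\sqrt k$. Its absolute row sums are thus at most $k^{3/2}$.

*Probability of one witness.* Fix all phases except the $j$ that label the columns of $M$. Cut their range into at most $(13k)^j$ cubes of side at most $1/(2k)$.

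Suppose that $\theta,\theta'\in\Omega$ lie in one cube and that both make every pair of the witness an edge. Put $\epsilon=\|\theta-\theta'\|_\infty$ and

$$\omega_i(\theta)=v_i\cdot\theta+\Phi_\theta(\tau_i+v_i)-\Phi_\theta(\tau_i).$$

Lemma 2 gives $|\omega_i(\theta)-\omega_i(\theta')|\le(k+2J^{1/2})\epsilon\le1$. By Eq. (14), both numbers are within $\pi\delta_2/2$ of a multiple of $2\pi$, which must then be the same multiple. Using Lemma 2 again,

$$|v_i\cdot(\theta-\theta')|\le\pi\delta_2+2J^{1/2}\epsilon .$$

Inverting $M$ gives $\epsilon\le k^{3/2}(\pi\delta_2+2J^{1/2}\epsilon)$. Since $k\le\ell$, it follows that $\epsilon\le2\pi k^{3/2}\delta_2$.

Each cube therefore contributes probability at most $(k^{3/2}\delta_2)^j$. The witness has probability at most $(13k^{5/2}\delta_2)^j\le(13k^{5/2}\delta_2)^{k/2}$.

*Sum over witnesses.* By Eq. (12), the total probability is at most

$$\big[2^k(13k^{5/2})^{1/2}\,\delta_2^{3/8}\big]^k\le\delta_2^{k/4},$$

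because $2^k(13k^{5/2})^{1/2}=e^{O(\ell)}$ while $\delta_2^{1/8}=e^{-\Theta(\ell^2)}$. ∎

### F. A local, almost conserved projector

Fix a site $x$ and put $k=\lfloor\ell\rfloor$. Let $B$ consist of the sites of $\Lambda$ within distance $R=\lceil\ell^4\rceil$ of $x$. Then $N\le J^{-1/50}$, as required.

Define the diagonal projector $q$ by

$$q(\sigma)=\max_{\tau\in\mathcal C(\sigma)}\tau_x .$$

It is constant on clusters, so $[\hat U,q]=0$. Define $q_0$ in the same way, but using only edges whose flips lie within distance $2kw$ of $x$. Since $n_1\le w$, the projector $q_0$ depends only on bits within distance $(2k+1)w$ of $x$.

**Lemma 4.** *If $\dim\mathcal C(\sigma)<k$, then $q_0(\sigma)=q(\sigma)$.*

*Proof.* Among the flips along edges of $\mathcal C(\sigma)$, choose a basis of their span. It has fewer than $k$ elements, and every site that changes within the cluster lies in the support of one of them.

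Each such support meets at most two of the $2k$ shells

$$\{y:\ iw<|y-x|\le(i+1)w\},\qquad i=0,\dots,2k-1 .$$

Hence some shell is frozen throughout the cluster. No flip is wide enough to straddle it, so each edge of the cluster acts either entirely inside or entirely outside this shell.

Condition (14) for an inner edge does not involve bits beyond the shell, because $n_1\le w$. Deleting the outer steps from any path that starts at $\sigma$ therefore leaves a valid path with the same final bit at $x$. Thus $q_0(\sigma)\ge q(\sigma)$. The reverse inequality is immediate. ∎

***Coupling to the rest of the lattice.*** Let $f$ be either $b_x$ or $q_0$, and put $Q=WfW^\dagger$. This is the value at $z=J$ of the series

$$e^{G^{(1)}}e^{G^{(2)}}f\,e^{-G^{(2)}}e^{-G^{(1)}},$$

whose $r_2$-norm is at most $e^{4/30}<2$. Its order-$m$ coefficient is a sum of nested commutators, supported within distance $(2k+1)w+3m$ of $x$.

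Let $Q'$ be its truncation at order $n_2$, evaluated at $J$. Then $\|Q-Q'\|\le2\eta$, and $Q'$ is supported within distance $(2k+2)w=O(\ell^3)$ of $x$. One cycle enlarges this radius by at most $2d$, which keeps it below $R$. Hence $U_F^\dagger Q'U_F=U_B^\dagger Q'U_B$, and

$$\|U_F^\dagger QU_F-U_B^\dagger QU_B\|\le4\eta.\tag{15}$$

This holds whatever the fields outside $B$ may be.

Let $\Pi$ project onto a magnetization sector of $\Lambda$, and define

$$\|O\|_\Pi^2=\operatorname{Tr}(\Pi O^\dagger O)/\operatorname{Tr}\Pi .$$

This seminorm is at most $\|O\|$. It is unchanged when $O$ is multiplied on either side by a unitary that conserves magnetization.

Let $\|\cdot\|_\bullet$ denote either $\|\cdot\|$ or $\|\cdot\|_\Pi$, and write $b_x(n_F)=U_F^{-n_F}b_xU_F^{n_F}$. Equations (13) and (15) give

$$\|Q-b_x\|_\bullet\le2J^{1/2}+\|f-b_x\|_\bullet,\qquad\|U_F^\dagger QU_F-Q\|_\bullet\le\|[U',f]\|_\bullet+4\eta .$$

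Telescoping over the cycles, we obtain on $\Omega$

$$\|b_x(n_F)-b_x\|_\bullet\le4J^{1/2}+2\|f-b_x\|_\bullet+n_F\big(\|[U',f]\|_\bullet+4\eta\big).\tag{16}$$

### G. From bit flips to entropies

***Proof of the theorem.*** The flip probability is the squared length of the vector $(b_x(n_F)-b_x)|\sigma\rangle$. We first show that $\mathbb E[\mathbf 1_\Omega\,p_x]\le25J$ in each case, provided $c$ is small enough.

*Case (a).* Take $f=b_x$ and the operator norm. Equation (13) gives $\|[U',b_x]\|\le2J^{n_1/2}$, so Eq. (16) becomes

$$\|b_x(n_F)-b_x\|\le4J^{1/2}+6n_FJ^{n_1/2}.$$

This is at most $5J^{1/2}$ for $n_F\le J^{-n_1/4}=e^{\Theta(\ell^2)}$.

*Case (b).* Take $f=q_0$ and the seminorm $\|\cdot\|_\Pi$. The square of the left side of Eq. (16) is then the average of $p_x$ over the sector. Since $q$ commutes with $\hat U$,

$$\|[U',q_0]\|_\Pi\le2\eta+2\|q-q_0\|_\Pi .$$

The projectors $q_0$ and $b_x$ agree on strings with $\dim\mathcal C=0$. By Lemma 4, $q$ and $q_0$ agree on strings with $\dim\mathcal C<k$. Apply Lemma 3 to the restriction to $B$ of each string in the sector, and average:

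$$\mathbb E\big[\mathbf 1_\Omega\|q_0-b_x\|_\Pi^2\big]\le\delta_2^{1/4},\qquad\mathbb E\big[\mathbf 1_\Omega\|q-q_0\|_\Pi^2\big]\le\delta_2^{k/4}.$$

Minkowski's inequality in Eq. (16) now gives

$$\big(\mathbb E[\mathbf 1_\Omega\,p_x]\big)^{1/2}\le4J^{1/2}+2\delta_2^{1/8}+n_F\big(2\delta_2^{k/8}+6\eta\big).$$

Both $\delta_2^{k/8}$ and $\eta$ are $e^{-\Theta(\ell^3)}$. The right side is therefore at most $5J^{1/2}$ for $n_F\le e^{c\ell^3}$.

*Case (c).* Carry out Secs. C–E with $B=\Lambda$. By Lemma 3, $\mathcal C(\sigma)=\{\sigma\}$ on $\Omega$, except on an event of probability at most $\delta_2^{1/4}\le J$. When this holds, $|\sigma\rangle$ is an eigenvector of $\hat U$. Equation (13) gives

$$\|U_F^{n_F}-\hat U^{n_F}\|\le2J^{1/2}+n_F\eta\le3J^{1/2}$$

for $n_F\le e^{c\ell^3}$, and so $p_x\le9J$.

In all three cases, adding Eq. (10) gives

$$\mathbb E\,p_x\le25J+\tfrac12J^{3/50}\le J^{1/20}.$$

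Dephasing cannot increase purity, so $S_2[A]\le S_{2,Z}[A]$. The collision entropy is at most the Shannon entropy, which is subadditive. With $h_2$ the binary entropy function, concavity then gives

$$\mathbb E\,S_{2,Z}[A]\le\sum_{x\in A}\mathbb E\,h_2(p_x)\le|A|\,h_2(J^{1/20})\le|A|\,J^{1/25}.\qquad∎$$

***Proof of the corollary.*** For $L\ge3$, the half-filled sector has dimension $\mathcal D\ge126$ and filling $\nu\in[4/9,5/9]$. In a Haar-random state of this sector, the mean collision probability of one qubit is

$$\frac{\mathcal D\,[\nu^2+(1-\nu)^2]+1}{\mathcal D+1}\le\frac{41}{81}+\frac1{126}<0.52 .$$

Enlarging a patch cannot increase its collision probability. The Haar value of $S_{2,Z}[A]$ therefore exceeds $0.9$ bit for every nonempty $A$.

Put $J_A=\min\{J_0,(2|A|)^{-25}\}$. Let $\gamma=2$ for the Néel state and $\gamma=3$ for a random string. If $J\le J_A$ and $n_F\le e^{c\ell^\gamma}$, the theorem gives $\mathbb E\,S_{2,Z}[A]\le1/2$. Hence

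$$J^\star\ge\min\big\{J_A,\ \exp[-(c^{-1}\ln n_F)^{1/\gamma}]\big\},$$

which implies Eq. (3) for $n_F\ge2$. ∎

***Single disorder instances.*** Reference [4] reports the negative logarithm of the collision probability averaged over translates of $A$ in one instance. By Jensen's inequality, this is at most the spatial average of $S_{2,Z}$. At any coupling and time covered by the theorem, Markov's inequality shows that it exceeds $|A|J^{1/50}$ with probability at most $J^{1/50}$.

## Supplementary Material

### Continuous time

The theorem also holds, with $n_F$ replaced by the time $t\ge0$, for

$$H=-J\sum_{\langle x,y\rangle}(X_xX_y+Y_xY_y+Z_xZ_y)-\sum_xh_xZ_x,$$

where the $h_x$ are independent and uniform in $[-\pi/2,\pi/2]$. Dropping a constant, $iH_B=iD_0+K^{(0)}(J)$, with $\theta_x=2h_x$ and $K^{(0)}(z)=-2iz\sum_e\mathrm{SWAP}_e$. The proof changes in three places.

***The rotation.*** Use $\lambda_{\sigma\tau}=-i[D(\sigma)-D(\tau)]$, so that $[iD,G]=-PT$ for $G=\Gamma T$. Replace the function $F$ in Eq. (8) by

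$$F_H(G,K,PT)=\sum_{j\ge1}(-\mathrm{ad}_G)^j\Big(\frac K{j!}-\frac{PT}{(j+1)!}\Big).$$

Expanding in commutators shows that a fixed point satisfies

$$e^{-G}(iD+K)e^G=iD+(1-P)T .$$

If the three arguments have norms $u_1,u_2,u_3$, then $F_H$ is majorized by $(e^{2u_1}-1)(u_2+u_3)$. It therefore obeys both bounds in Eq. (6). Lemmas 1 and 2 follow with the same constants, and we take $\tilde K=K^{(1)}-K^{(1)}_{\le n_1}$.

***The clusters.*** The event $\Omega$ now requires $|\theta\cdot v|\ge\delta_1$, and the phase condition in Eq. (14) becomes $|D_1(\tau)-D_1(\sigma)|<\delta_2$. Equation (10) still holds, because $\theta\cdot v$ has density at most $1/(2\pi)$. The proofs of Lemmas 3 and 4 are unchanged.

The rotated Hamiltonian $H'=W^\dagger H_BW$ is within $J^{n_1/2}$ of $D_1$. It is also within $\eta$ of a Hamiltonian that is block diagonal with respect to the clusters. Case (c) follows as before.

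***The evolution.*** We have $[H,Q']=[H_B,Q']$ and $\|H_B\|\le4N$. Integrating the Heisenberg equation for $Q'$ replaces Eq. (16) by

$$\|b_x(t)-b_x\|_\bullet\le4J^{1/2}+4\eta+2\|f-b_x\|_\bullet+t\big(\|[H',f]\|_\bullet+16N\eta\big).$$

The commutators satisfy

$$\|[H',b_x]\|\le2J^{n_1/2},\qquad\|[H',q_0]\|_\Pi\le2\eta+8N\|q-q_0\|_\Pi .$$

The extra factors $N=e^{O(\ell)}$ are absorbed by reducing $c$, and cases (a) and (b) follow as in Sec. G.

## References

[1] L. D'Alessio and M. Rigol, Phys. Rev. X **4**, 041048 (2014); A. Lazarides, A. Das and R. Moessner, Phys. Rev. E **90**, 012110 (2014).

[2] P. Ponte, Z. Papić, F. Huveneers and D. A. Abanin, Phys. Rev. Lett. **114**, 140401 (2015).

[3] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[4] F. Alam *et al.*, *Thermalization Across Scales on a Digital Quantum Processor*, arXiv:2603.12236.

[5] M. S. Rudolph, R. Puig, S. Thabet and Z. Holmes, *Pushing beyond the memory barrier in propagation algorithms with randomization*, arXiv:2610.28845.

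[6] W. De Roeck, F. Huveneers, B. Meeus and O. A. Prośniak, Physica A **631**, 129245 (2023), arXiv:2308.08462.

[7] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[8] W. De Roeck, L. Giacomin, F. Huveneers and O. Prośniak, *Absence of Normal Heat Conduction in Strongly Disordered Interacting Quantum Chains*, arXiv:2408.04338.

[9] *A Proof of Many-Body Localization from the Limited Level Attraction Assumption*, arXiv:2612.37679; *Many-Body Localization in One-Dimensional Spin Chains*, arXiv:2612.43760.

[10] B. T. McDonough, M. Lemm and A. Lucas, *Non-perturbatively slow spread of quantum correlations in non-resonant systems*, arXiv:2510.11831.

[11] S. Gopalakrishnan and D. A. Huse, Phys. Rev. B **99**, 134305 (2019); E. V. H. Doggen, I. V. Gornyi, A. D. Mirlin and D. G. Polyakov, Phys. Rev. Lett. **125**, 155701 (2020).

[12] F. Huveneers, Nonlinearity **26**, 837 (2013); W. De Roeck and F. Huveneers, Commun. Math. Phys. **332**, 1017 (2014).

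[13] D. M. Basko, Ann. Phys. **326**, 1577 (2011).

[14] S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).

[15] A. M. Odlyzko, J. Combin. Theory Ser. A **47**, 124 (1988).

[16] S. A. Goreinov and E. E. Tyrtyshnikov, Contemp. Math. **280**, 47 (2001).
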